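\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\DeclareMathOperator{\sep}{Sep}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\actson}{\curvearrowright}
\newcommand{\htop}{h^{\mathrm{tp}}_{\mathrm{nv}}}
\newcommand{\hnv}{h_{\mathrm{nv}}}
\newcommand{\hsof}{h^{\mathrm{tp}}_{\Sigma}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Naive width and the sofic entropy of induced systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burton proved that a topological action of a sofic group with zero naive entropy has sofic entropy at most zero. We weaken the hypothesis and strengthen the conclusion until the two are equivalent. The new hypothesis, zero naive width, replaces finite subsets of the group by finitely supported probability vectors. It holds if and only if sofic entropy is at most zero on every system obtained from the given one by taking factors, subsystems, powers and spaces of probability measures. When it fails, the space of measures on some power of the system factors onto a Hilbert cube shift, and this is true for every countably infinite group. Zero naive width is strictly weaker than zero naive entropy exactly when the group is nonamenable. For measurable systems we show that the corresponding converse is false: every nonabelian free group has a free ergodic action with infinite naive entropy such that all free factors of all its self-joinings have zero Rokhlin entropy. This answers a question of Bowen.
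\end{abstract}

\section{Introduction.}

Several notions of entropy are now available for actions of nonamenable groups. Sofic entropy was introduced by Bowen in \cite{B10} and extended to topological systems by Kerr and Li in \cite{KL11}. Rokhlin entropy was introduced by Seward in \cite{S19}. The simplest notion is naive entropy, proposed by Bowen and developed by Burton in \cite{Bu}, which takes the classical formula and minimizes over all finite subsets of the group. The main theorem of \cite{Bu} says that if $\Gamma$ is sofic with sofic approximation $\Sigma$, then every topological $\Gamma$-system $X$ satisfies
\begin{equation}\label{burton}
\htop(X)=0 \quad\Longrightarrow\quad \hsof(X)\le 0 .
\end{equation}
Here $\htop$ is naive topological entropy and $\hsof$ is sofic topological entropy.

Two weaker hypotheses are known to give $\hsof(X)\le0$. One is the absence of nondiagonal orbit IE-pairs \cite[Propositions 4.6 and 4.16]{KL13b}. The other is that all invariant measures have zero naive entropy. This suffices by the variational principle \cite{KL11} and the measurable version of (\ref{burton}), which is due to Ab\'ert, Austin, Seward and Weiss (see \cite[Section 1.3]{Bu}). Unlike zero naive entropy, neither hypothesis says anything about the factors of $X$. Li and Rong \cite[Proposition 5.2]{LR} give a system which satisfies the first and factors onto a full shift. The product of a full shift with the boundary action of a free group satisfies the second, since it has no invariant measure.

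In this paper we find the exact condition under which sofic entropy vanishes hereditarily. Let $f:X\to\R^r$ be continuous, let $p$ be a finitely supported probability vector on $\Gamma$, and let $(\xi_g)_{g\in\Gamma}$ be independent standard Gaussian vectors in $\R^r$. Put
\begin{equation}\label{width}
w(f,p)=\E\sup_{x\in X}\sum_{g\in\Gamma}p(g)\langle \xi_g,f(gx)\rangle,
\qquad w(f)=\inf_p w(f,p).
\end{equation}
We say $X$ has \textbf{zero naive width} if $w(f)=0$ for all $r$ and $f$. If only uniform vectors $p$ are allowed, this condition becomes zero naive entropy (Proposition \ref{uniform}). Write $\M(X)$ for the induced system on the space of all Borel probability measures on $X$.

\begin{theorem}\label{thm1}
Let $\Gamma$ be a sofic group with sofic approximation $\Sigma$, and let $X$ be a topological $\Gamma$-system. The following are equivalent.
\begin{description}
\item[(1)] $X$ has zero naive width.
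\item[(2)] $\hsof(Z)\le0$ for every $Z$ obtained from $X$ by finitely many of the following operations: passing to a factor, to a subsystem, to a finite Cartesian power, or from $Y$ to $\M(Y)$.
\item[(3)] $\hsof(Z)<\infty$ for every factor $Z$ of $\M(\M(X))$.
\end{description}
\end{theorem}

In particular (2) does not depend on $\Sigma$. The implication from (3) to (1) comes from a topological analogue of Sinai's factor theorem, which needs no soficity.

\begin{theorem}\label{thm2}
Let $\Gamma$ be a countably infinite group and $X$ a topological $\Gamma$-system. Exactly one of the following holds.
\begin{description}
\item[(1)] $X$ has zero naive width.
\item[(2)] For some $k$ and some finite normal subgroup $K$ of $\Gamma$, the system $\M(X^k)$ factors onto the shift $[0,1]^{\Gamma/K}$.
\end{description}
In the second case $\M(\M(X))$ also factors onto $[0,1]^{\Gamma/K}$.
\end{theorem}

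The subgroup $K$ cannot be omitted, as the example $X=[0,1]^{\Gamma/K}$ shows. Our next result shows that Theorem \ref{thm1} contains (\ref{burton}) and applies to strictly more systems for every nonamenable sofic group. It also shows that naive entropy itself cannot be used in Theorem \ref{thm1}.

\begin{theorem}\label{thm3}
Let $\Gamma$ be a countably infinite group. Zero naive entropy implies zero naive width, and the converse holds if $\Gamma$ is amenable. If $\Gamma$ is nonamenable, there is a subshift of $\{0,1\}^\Gamma$ with infinite naive entropy and zero naive width.
\end{theorem}

It is natural to ask for a measurable counterpart to Theorem \ref{thm1}, with self-joinings in the role of $\M(X^k)$. In \cite[Section 1.1]{B16} Bowen lists five properties of a measurable system:
\begin{description}
\item[(B1)] every factor has zero Rokhlin entropy;
\item[(B2)] it is disjoint from all Bernoulli shifts;
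\item[(B3)] it is disjoint from all systems of completely positive Rokhlin entropy;
\item[(B4)] every factor of every self-joining has zero Rokhlin entropy;
\item[(B5)] it has zero naive entropy.
\end{description}
Factors are understood to be essentially free, since nontrivial finite ergodic systems have positive Rokhlin entropy. Bowen shows that for sofic groups each property implies the one before it, and he asks whether they are all equivalent. We show that none of the first four implies the fifth.

\begin{theorem}\label{thm4}
Every countable nonabelian free group has an essentially free ergodic measurable system with infinite naive entropy, such that every essentially free factor of every finite or countable self-joining has zero Rokhlin entropy.
\end{theorem}

\subsection{Notational preliminaries.}

The group $\Gamma$ is always countably infinite, with identity $e$. A topological system is an action of $\Gamma$ by homeomorphisms of a nonempty compact metrizable space $X$, and $d\le1$ is a compatible metric. A measurable system is a measure-preserving action on a standard probability space. The space $\M(X)$ carries the weak$^*$ topology. Its elements need not be invariant. Shifts act by $(\gamma y)(g)=y(g\gamma)$, and on $[0,1]^{\Gamma/K}$ by $(\gamma y)(Kg)=y(Kg\gamma)$.

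A \emph{weight} is a finitely supported probability vector. We write $[n]=\{1,\dots,n\}$ and use $|\cdot|$ for the Euclidean norm. The largest size of a subset of $\Omega$ whose distinct points are at distance at least $\epsilon$ is $\sep(\Omega,\epsilon,d)$.

\subsection{Additional note.}

The link between entropy, the system $\M(X)$ and $\ell^1$ geometry goes back to Glasner and Weiss \cite{GW}, who proved that zero entropy passes from $X$ to $\M(X)$ when $\Gamma=\Z$. See also \cite{KL05}. The proof of Theorem \ref{thm2} is modeled on Pisier's theorem \cite{Pi} that a uniformly bounded orthonormal system which is randomly Sidon is $\otimes^4$-Sidon, a sequel to work of Bourgain and Lewko \cite{BL}. The use of Mehler's formula in Lemma \ref{mehler} is taken from there. The translates of $f$ are not orthonormal, and Section \ref{separate} supplies a substitute for this.

Uniform and weighted averages were compared by Solecki \cite{So} for densities of subsets of a group. He showed that the two agree on amenable groups and differ on groups containing a nonabelian free subgroup. A hereditary subshift with positive naive entropy, built for a different purpose, appears in \cite[Theorem 1.4]{Liu}. Classifying joinings through weak limits of Koopman operators, as in Section \ref{measurable}, is a technique familiar from the work of Ryzhikov and others on rank one transformations.

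We do not know whether one can always take $k=1$ in Theorem \ref{thm2}, or whether Theorem \ref{thm4} holds for all nonamenable groups.

\section{Naive entropy and naive width.}

\subsection{Naive entropy.}

Below, $F$ ranges over the nonempty finite subsets of $\Gamma$. Let $d_F(x,y)=\max_{g\in F}d(gx,gy)$, and for a finite measurable partition $\alpha$ let $\alpha^F=\bigvee_{g\in F}g^{-1}\alpha$.

\begin{definition}
The \textbf{naive entropy} of a topological system and of a measurable system are given respectively by
\[
\htop(X)=\sup_{\epsilon>0}\inf_F\frac{\log\sep(X,\epsilon,d_F)}{|F|},
\qquad
\hnv(X,\mu)=\sup_\alpha\inf_F\frac{H_\mu(\alpha^F)}{|F|}.
\]
\end{definition}

The first formula agrees with the definition by open covers. When $\Gamma$ is nonamenable, both quantities take only the values $0$ and $\infty$. For these facts see \cite[Section 2]{Bu}.

\subsection{Naive width.}

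We use two standard facts about centered Gaussian processes \cite[Chapter 7]{V}. The Sudakov--Fernique inequality says that if $\|Z'_s-Z'_t\|_2\le\|Z_s-Z_t\|_2$ for all $s,t$, then $\E\sup Z'_t\le\E\sup Z_t$. Sudakov's minoration says that if $m$ of the variables $Z_t$ are at pairwise $L^2$ distance at least $a$, then $a\sqrt{\log m}\le C_0\,\E\sup Z_t$, where $C_0$ is an absolute constant.

Clearly $w(f,p)\ge0$, and adding a constant to $f$ does not change $w(f,p)$. If $f,f'$ take values in $\R^r$, then
\begin{equation}\label{cont}
|w(f,p)-w(f',p)|\le\sqrt r\,\|f-f'\|_\infty .
\end{equation}
If $P$ is an $L$-Lipschitz map from $f(X)$ to a Euclidean space, the Sudakov--Fernique inequality gives
\begin{equation}\label{lip}
w(P\circ f,p)\le L\,w(f,p).
\end{equation}

\begin{proposition}\label{permanence}
If $X$ has zero naive width, then so do its factors, its subsystems, its powers $X^k$, and $\M(X)$.
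\end{proposition}

\begin{proof}
Pulling a function back from a factor does not change (\ref{width}). Extending a function from a subsystem by Tietze's theorem can only increase it.

For $f:X\to\R^r$, put $f^{(k)}(x_1,\dots,x_k)=(f(x_1),\dots,f(x_k))$ and $\tilde f(\nu)=\int f\,d\nu$. Then $w(f^{(k)},p)=k\,w(f,p)$ and $w(\tilde f,p)=w(f,p)$. By the Stone--Weierstrass theorem, every continuous vector-valued function on $X^k$ is a uniform limit of functions $P\circ f^{(k)}$ with $P$ a polynomial map. The same holds on $\M(X)$ with $P\circ\tilde f$. Now apply (\ref{lip}) and (\ref{cont}).
\end{proof}

\subsection{Uniform weights.}

For maps $\phi,\psi:[n]\to X$ let $d^\infty(\phi,\psi)=\max_vd(\phi(v),\psi(v))$. For a nonempty set $\Omega$ of such maps let
\[
G_f(\Omega)=\E\sup_{\phi\in\Omega}\sum_{v=1}^n\langle\zeta_v,f(\phi(v))\rangle,
\]
where the $\zeta_v$ are independent standard Gaussian vectors in $\R^r$.

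\begin{lemma}\label{count}
Given $\epsilon,\kappa>0$, there are a continuous $f:X\to\R^r$ and $\eta>0$ such that for all $n$ and $\Omega$,
\[
G_f(\Omega)\le\eta n\quad\Longrightarrow\quad\sep(\Omega,\epsilon,d^\infty)\le e^{\kappa n}.
\]
\end{lemma}

\begin{proof}
Cover $X$ by balls of radius $\epsilon/8$ with centers $x_1,\dots,x_r$, and let $f(x)=(4/\epsilon)(d(x,x_i))_{i\le r}$. Then $|f(x)-f(y)|\ge1$ whenever $d(x,y)\ge\epsilon/2$. Choose $0<\theta<1/2$ with $h(\theta)+\theta\log r\le\kappa/2$, where $h$ is the binary entropy function.

Let $\Omega_0\subseteq\Omega$ be maximal such that $\sum_v|f(\phi(v))-f(\psi(v))|^2>\theta n$ for distinct $\phi,\psi\in\Omega_0$. Sudakov's minoration gives $\log|\Omega_0|\le C_0^2\eta^2n/\theta$. This is at most $\kappa n/2$ if $\eta$ is small.

For each $\phi\in\Omega$ there are $\psi\in\Omega_0$ and $B\subseteq[n]$ with $|B|\le\theta n$ such that $d(\phi(v),\psi(v))<\epsilon/2$ for $v\notin B$. Record $\psi$, the set $B$, and for each $v\in B$ a ball containing $\phi(v)$. Two maps with the same record are at distance less than $\epsilon$. There are at most $|\Omega_0|e^{h(\theta)n}r^{\theta n}\le e^{\kappa n}$ records.
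\end{proof}

\begin{proposition}\label{uniform}
Let $u_F$ be the uniform weight on $F$. Then $\htop(X)=0$ if and only if $\inf_Fw(f,u_F)=0$ for every continuous $f:X\to\R^r$ and every $r$.
\end{proposition}

\begin{proof}
Suppose $\htop(X)=0$, and let $|f|\le1$ and $\epsilon>0$. Choose $\delta$ so that $d(x,y)<\delta$ implies $|f(x)-f(y)|\le\epsilon$. Then choose $F$ with $\log\sep(X,\delta,d_F)\le\epsilon^2|F|$. Restricting the supremum in $w(f,u_F)$ to a maximal $\delta$-separated set costs at most $\epsilon\sqrt r$. What remains is the expected maximum of at most $e^{\epsilon^2|F|}$ centered Gaussians of variance at most $1/|F|$, which is at most $\epsilon\sqrt2$.

For the converse, apply Lemma \ref{count} to $\Omega=\{(gx)_{g\in F}:x\in X\}$. Here $G_f(\Omega)=|F|\,w(f,u_F)$ and $\sep(\Omega,\epsilon,d^\infty)=\sep(X,\epsilon,d_F)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}.}

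The example rests on the following lemma.

\begin{lemma}\label{delete}
Let $\Gamma$ be nonamenable and $\delta>0$. There is a weight $p$ such that every finite $E\subseteq\Gamma$ has a subset $E'$ with $|E\setminus E'|\le\delta|E|$ and
\[
\sum_gp(g)\mathbf 1_{E'}(gt)\le\delta\qquad\text{for all }t\in\Gamma.
\]
\end{lemma}

\begin{proof}
For a weight $q$, define an operator on $\ell^2(\Gamma)$ by $A_q\varphi(t)=\sum_gq(g)\varphi(gt)$. By Kesten's theorem \cite{Ke} some $q$ has $\|A_q\|<1$. Taking convolution powers, we get weights with $\|A_q\|$ as small as we like. Fix $m\ge2/\delta$ and choose $q_1,\dots,q_m$ in turn so that
\[
4m|S_i|\,\|A_{q_i}\|^2\le\delta^3,\qquad\text{where }S_i=\bigcup_{l<i}\supp q_l.
\]
Let $p$ be the average of the $q_i$.

Given $E$, put $B_i=\{t:A_{q_i}\mathbf 1_E(t)>\delta/2\}$ and $E'=E\setminus\bigcup_iS_iB_i$. Chebyshev's inequality gives $|B_i|\le4\delta^{-2}\|A_{q_i}\|^2|E|$, so $|E\setminus E'|\le\delta|E|$.

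If $t$ lies in no $B_i$, then $A_p\mathbf 1_{E'}(t)\le\delta/2$. Otherwise let $i$ be the largest index with $t\in B_i$. Then $A_{q_l}\mathbf 1_{E'}(t)$ is zero for $l<i$, at most $1$ for $l=i$, and at most $\delta/2$ for $l>i$. Hence $A_p\mathbf 1_{E'}(t)\le1/m+\delta/2\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The first assertion follows from Proposition \ref{uniform}. Suppose $\Gamma$ is amenable and $X$ has zero naive width. Proposition \ref{upper} below gives $\hsof(X)\le0$. Sofic entropy equals classical entropy for amenable groups \cite[Theorem 5.3]{KL13a}, so using F\o lner sets for $F$ gives $\htop(X)=0$.

Now let $\Gamma$ be nonamenable. Let $W_1\subseteq W_2\subseteq\cdots$ be nonempty finite sets with union $\Gamma$. Put $\delta_n=2^{-n-1}|W_n|^{-2}$, and let $p_n$ be the weight given by Lemma \ref{delete} for $\delta_n$. Identify points of $\{0,1\}^\Gamma$ with subsets of $\Gamma$, and set
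\[
X=\Bigl\{x:\ p_n\bigl(\{g:W_ngt\cap x\ne\emptyset\}\bigr)\le\delta_n\text{ for all }n\ge1,\ t\in\Gamma\Bigr\}.
\]
This set is closed and invariant, and it contains all subsets of its elements.

Given a finite $F$, apply Lemma \ref{delete} with $p_n$ to $E_n=W_n^{-1}F$, and put
\[
J=F\setminus\bigcup_nW_n(E_n\setminus E_n').
\]
Then $|F\setminus J|\le\sum_n\delta_n|W_n|^2|F|=|F|/2$. If $W_ngt$ meets $J$ then $gt\in E_n'$, so $J\in X$. Thus $X$ has at least $2^{|F|/2}$ patterns on $F$. It follows that $\htop(X)>0$, and therefore $\htop(X)=\infty$.

Finally let $f:X\to\R^r$ be continuous. We may assume $f(\emptyset)=0$ and $|f|\le1$. Given $\epsilon>0$, for all large $n$ we have $|f(x)|\le\epsilon$ whenever $x\cap W_n=\emptyset$. Then $\sum_gp_n(g)|f(gx)|^2\le\epsilon^2+\delta_n$ for all $x\in X$. By Cauchy--Schwarz, $w(f,p_n)\le\sqrt{r(\epsilon^2+\delta_n)}$. Hence $w(f)=0$.
\end{proof}

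\subsection{Proof of Theorem \ref{thm4}.}\label{measurable}

Fix a free basis of $\Gamma$ and two distinct elements $a,b$ of it. Let $\Lambda$ be the kernel of the homomorphism $\Gamma\to\Z$ which sends $b$ to $1$ and the other basis elements to $0$. The conjugates of those other elements by powers of $b$ form a free basis of $\Lambda$. Enumerate this basis as $s_1,s_2,\dots$ and put $\Lambda_n=\langle s_1,\dots,s_n\rangle$. For $m\ge1$ let
\[
\gamma_m=b^{4^m}ab^{-4^m},\qquad S_m=\{b^i\gamma_mb^{-i}:|i|\le m\}.
\]
The $S_m$ are disjoint finite subsets of the basis.

Let $\beta$ be a finite partition of a probability space $(Y,\mu)$. Write $E_\beta$ for the conditional expectation onto $\beta$, and $P$ for the projection onto the constants. Put $\delta_\beta=1/(2|\beta|)$ and
\[
T_\beta=(1-\delta_\beta)P+\delta_\beta E_\beta .
\]
This is the operator of a coupling of $\mu$ with itself, which we call the \emph{$\beta$-coupling}. It has bounded density with respect to $\mu\otimes\mu$. By convexity of relative entropy, its mutual information is at most $\delta_\beta\log|\beta|\le1/4$.

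We construct $\Lambda_n$-systems $(Y_n,\mu_n)$ inductively, starting from $Y_0=[0,1]$ with Lebesgue measure. Suppose $Y_n$ is given, together with a finite partition $\beta$ of $Y_n$ specified below. Let
\[
Y_{n+1}=\{y:\Lambda_{n+1}\to Y_n\ :\ y(hg)=h\,y(g)\text{ for all }h\in\Lambda_n,\ g\in\Lambda_{n+1}\}
\]
with the shift action. The cosets $\Lambda_ng$ are the vertices of the Bass--Serre tree of $\Lambda_n*\langle s_{n+1}\rangle$. This tree has one edge from $\Lambda_ng$ to $\Lambda_ns_{n+1}g$ for each $g\in\Lambda_{n+1}$. Regard the restriction of $y$ to a coset as the state of that vertex. Let $\mu_{n+1}$ be the tree-indexed Markov measure under which every pair $(y(g),y(s_{n+1}g))$ has the law of the $\beta$-coupling. These prescriptions are consistent at each vertex because $\mu_n$ is $\Lambda_n$-invariant. They are permuted by the shift, so $\mu_{n+1}$ is $\Lambda_{n+1}$-invariant. The map $y\mapsto y(e)$ is a $\Lambda_n$-factor map onto $Y_n$. Let $(Y,\mu)$ be the inverse limit, which is a $\Lambda$-system.

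The partitions are chosen as follows. Fix in advance a map $m\mapsto(n(m),l(m))$ to $\Z_{\ge0}\times\Z_{\ge1}$ which takes every value infinitely often. Once $Y_n$ is built, choose a countable algebra $\mathcal A_n$ which is dense in its measure algebra and contains the pullback of $\mathcal A_{n-1}$. List the finite partitions in $\mathcal A_n$ as $\beta_{n,1},\beta_{n,2},\dots$. To build $Y_{n+1}$, use $\beta_{n(m),l(m)}$ if $s_{n+1}\in S_m$ and $n(m)\le n$. Otherwise use the trivial partition. Put $\mathcal A=\bigcup_n\mathcal A_n$, regarded as an algebra of subsets of $Y$.

If $\beta$ is used to build $Y_{n+1}$, then $\langle\varphi\circ s_{n+1},\psi\rangle=\langle T_\beta\varphi,\psi\rangle$ for all $\varphi,\psi\in L^2(Y_n)$. Consequently:
\begin{quote}
$(*)$ For every finite partition $\beta\subseteq\mathcal A$ there is a subsequence of $(\gamma_m)$ along which, for every $i\in\Z$, the Koopman operator of $b^i\gamma_mb^{-i}$ on $L^2(Y)$ converges weakly to $T_\beta$.
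\end{quote}

\begin{lemma}\label{entropy}
The system $\Lambda\actson Y$ is essentially free. If $\alpha$ is the partition of $Y_0$ into two halves, then $H_\mu(\alpha^F)\ge|F|\log2-(|F|-1)/4$ for every nonempty finite $F\subseteq\Lambda$.
\end{lemma}

\begin{proof}
Let $h\in\Lambda_{n+1}\setminus\Lambda_n$. Then $e$ and $h$ lie in different vertices, so the law of $(y(e),y(h))$ is absolutely continuous with respect to $\mu_n\otimes\mu_n$. Since $\mu_n$ is nonatomic, $hy\ne y$ almost surely.

We prove the inequality for $F\subseteq\Lambda_n$ by induction on $n$. The case $n=0$ is clear. Let $F\subseteq\Lambda_{n+1}$ meet $t$ vertices of the tree, in sets $F_1,\dots,F_t$. Number these in order of nondecreasing distance from the first vertex. The partition $\alpha^{F_j}$ depends only on the state of the $j$-th vertex, and the inductive hypothesis applies to it after a right translation. For $j>1$, one edge separates the $j$-th vertex from all the earlier ones. By the Markov property and the data processing inequality, the mutual information between $\alpha^{F_j}$ and $\alpha^{F_1\cup\dots\cup F_{j-1}}$ is at most $1/4$. Hence
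\[
H_\mu(\alpha^F)\ge\sum_{j=1}^t\Bigl(|F_j|\log2-\frac{|F_j|-1}4\Bigr)-\frac{t-1}4=|F|\log2-\frac{|F|-1}4.\qedhere
\]
\end{proof}

Let $Y^{(i)}$ be the $\Lambda$-system on $Y$ in which $h$ acts as $b^ihb^{-i}$. Call $\varphi\in L^2$ a \emph{mixing vector} if $\varphi\circ\gamma\to0$ weakly as $\gamma$ leaves finite subsets of the acting group.

\begin{lemma}\label{joinings}
A joining of finitely many of the systems $Y^{(i)}$, repetitions allowed, has no nonzero mixing vector.
\end{lemma}

\begin{proof}
On the space $L^2_0$ of functions of mean zero, $T_\beta=\delta_\beta E_\beta$. So $(*)$ shows that each $Y^{(i)}$ is ergodic. We first classify the ergodic joinings $\lambda$.

Consider two coordinates $y_1,y_2$, and define $J$ on $L^2_0$ by
\[
\langle J\varphi,\psi\rangle=\int\varphi(y_1)\psi(y_2)\,d\lambda.
\]
This operator intertwines the two actions, so by $(*)$ it commutes with every $E_\beta$, $\beta\subseteq\mathcal A$. Taking $\beta=\{A,A^c\}$, we see that $\chi_A=\mathbf 1_A-\mu(A)$ is an eigenvector of $J$ whenever $A\in\mathcal A$ and $0<\mu(A)<1$. If $B\subseteq A$ is in $\mathcal A$ and $0<\mu(B)<\mu(A)$, then $\chi_A$ is the sum of the linearly independent eigenvectors $\chi_B$ and $\chi_{A\setminus B}$. So all three have the same eigenvalue. Also $\chi_{A^c}=-\chi_A$. It follows that all the eigenvalues agree, and $J$ is a scalar $c$.

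The law of $(y_1,y_2)$ is therefore $c$ times the diagonal measure plus $1-c$ times $\mu\otimes\mu$, and $c=\lambda\{y_1=y_2\}$. If $c\ne0$, the two actions coincide. The set $\{y_1=y_2\}$ is then invariant, so $c=1$. Thus any two coordinates are either equal or independent. Discard repeated coordinates.

Suppose $l\ge3$ and any $l-1$ coordinates are independent. Any $l$ coordinates define, in the same way, an intertwiner $J:(L^2_0)^{\otimes(l-1)}\to L^2_0$. By $(*)$,
\[
\delta_\beta E_\beta J=\delta_\beta^{\,l-1}JE_\beta^{\otimes(l-1)}.
\]
Since $\delta_\beta\ne\delta_\beta^{\,l-1}$, this gives $E_\beta JE_\beta^{\otimes(l-1)}=0$. Letting $\beta$ increase, we get $J=0$, so the $l$ coordinates are independent. By induction, $\lambda$ is a product of diagonal measures.

The ergodic components of an arbitrary joining are joinings, and there are only finitely many products of diagonal measures. So the $L^2$ space of any joining is a finite direct sum of invariant subspaces, each of the form $L^2(Y^{(i_1)}\times\dots\times Y^{(i_t)})$. By $(*)$, a mixing vector $\varphi$ in such a space satisfies $T_\beta^{\otimes t}\varphi=0$. Now $T_\beta=T_\beta E_\beta$, and $T_\beta$ is invertible on the range of $E_\beta$. Hence $E_\beta^{\otimes t}\varphi=0$ for all $\beta\subseteq\mathcal A$, and $\varphi=0$.
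\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $X=Y^\Z$ with product measure be the coinduced $\Gamma$-system. Thus $(bx)_i=x_{i+1}$, and $(hx)_i=(b^ihb^{-i})x_i$ for $h\in\Lambda$. It is ergodic because $b$ acts as a Bernoulli shift. Since $(hb^ix)_0=hx_i$, it is essentially free.

Apply the partition $\alpha$ to the coordinate $x_0$. Its translates by different cosets $\Lambda b^i$ are independent. So Lemma \ref{entropy} gives $H(\alpha^F)\ge(\log2-1/4)|F|$ for every finite $F\subseteq\Gamma$. Hence $X$ has infinite naive entropy.

A self-joining of $X$, restricted to $\Lambda$, is a joining of countably many systems $Y^{(i)}$. The conditional expectation of a mixing vector onto finitely many coordinates is a mixing vector for $\Lambda$, so it vanishes by Lemma \ref{joinings}. Therefore no self-joining of $X$ has a nonzero mixing vector. In particular, none has a nontrivial Bernoulli factor.

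Seward's theorem \cite[Theorem 1.1]{S20} says that an essentially free ergodic system with positive Rokhlin entropy has a nontrivial Bernoulli factor. This proves the theorem for ergodic self-joinings. In general, the ergodic components of a self-joining of $X$ are again self-joinings. The Rokhlin entropy of an essentially free system is the integral of the entropies of its ergodic components \cite{AS}, so the general case follows.
\end{proof}

\section{Sofic groups and sofic entropy.}

\subsection{Topological sofic entropy.}

For a map $\sigma:\Gamma\to\mathrm{Sym}(n)$, write $g^\sigma$ for $\sigma(g)$. A \textbf{sofic approximation} is a sequence $\Sigma$ of maps $\sigma_i:\Gamma\to\mathrm{Sym}(n_i)$, with $n_i\to\infty$, such that for all $g,h\in\Gamma$ the following hold for all but $o(n_i)$ points $v$:
\[
(gh)^{\sigma_i}v=g^{\sigma_i}h^{\sigma_i}v,\qquad\text{and}\qquad g^{\sigma_i}v\ne h^{\sigma_i}v\ \text{ if }g\ne h.
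\]
The group is \textbf{sofic} if it has a sofic approximation. Let $\mathrm{Map}(\sigma,F,\delta)$ be the set of $\phi:[n]\to X$ such that
\[
\frac1n\sum_{v=1}^nd\bigl(\phi(g^\sigma v),g\phi(v)\bigr)^2\le\delta^2\qquad\text{for all }g\in F.
\]

\begin{definition}[\cite{KL11,KL13a}]
The \textbf{topological sofic entropy} of $X$ is
\[
\hsof(X)=\sup_{\epsilon>0}\ \inf_{F,\delta}\ \limsup_{i\to\infty}\frac1{n_i}\log\sep\bigl(\mathrm{Map}(\sigma_i,F,\delta),\epsilon,d^\infty\bigr).
\]
\end{definition}

This quantity does not depend on the compatible metric $d$.

\subsection{The Hilbert cube shift.}

\begin{lemma}\label{cube}
Let $K$ be a finite normal subgroup of $\Gamma$ and $Z=[0,1]^{\Gamma/K}$. Then $Z$ does not have zero naive width. Moreover $\hsof(Z)=\infty$ for every sofic approximation $\Sigma$.
\end{lemma}

\begin{proof}
For $f(y)=y(K)$ and any weight $p$,
\[
w(f,p)=\sum_{C\in\Gamma/K}\E\Bigl(\sum_{g\in C}p(g)\xi_g\Bigr)_+
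=\frac1{\sqrt{2\pi}}\sum_{C\in\Gamma/K}\Bigl(\sum_{g\in C}p(g)^2\Bigr)^{1/2}\ge\frac1{\sqrt{2\pi|K|}}.
\]

Choose coset representatives $g_1=e,g_2,\dots$ and use the metric $\sum_j2^{-j}|y(Kg_j)-y'(Kg_j)|$. Write $\sigma=\sigma_i$ and $n=n_i$. Let $V$ be the set of $v\in[n]$ such that $e^\sigma v=v$ and $s^\sigma t^\sigma v=(st)^\sigma v$ for all $s,t\in K$. Then $|V|=n-o(n)$. The blocks $\{s^\sigma v:s\in K\}$ with $v\in V$ are pairwise equal or disjoint, and there are at least $|V|/|K|$ of them.

Fix $m$. For each $\omega:[n]\to\{0,1/m,\dots,1\}$ which is constant on every block, put $\phi_\omega(v)(Kg_j)=\omega(g_j^\sigma v)$. Given $\gamma$ and $j$, write $g_j\gamma=sg_l$ with $s\in K$. For all but $o(n)$ points $v$ we have $g_j^\sigma\gamma^\sigma v=s^\sigma g_l^\sigma v$ and $g_l^\sigma v\in V$. For these $v$ and every $\omega$, the points $\phi_\omega(\gamma^\sigma v)$ and $\gamma\phi_\omega(v)$ agree at $Kg_j$. So for fixed $F$ and $\delta$ and large $i$, all the $\phi_\omega$ lie in $\mathrm{Map}(\sigma,F,\delta)$. They are $1/(2m)$-separated, and hence $\hsof(Z)\ge|K|^{-1}\log(m+1)$.
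\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Controlling sofic entropy by naive width}

We average a local bound over all translates of a weight. The argument is in the spirit of Shearer's inequality, which is used for amenable groups in \cite{DFR}.

\begin{proposition}\label{upper}
If $X$ has zero naive width, then $\hsof(X)\le0$ for every sofic approximation $\Sigma$.
\end{proposition}

\begin{proof}
Fix $\epsilon,\kappa>0$, and take $f$ and $\eta$ from Lemma \ref{count}. Choose $p$ with $w(f,p)\le\eta/2$ and put $F=\supp p$. By uniform continuity there is $\delta>0$ such that, for every $\sigma:\Gamma\to\mathrm{Sym}(n)$, every $\phi\in\mathrm{Map}(\sigma,F,\delta)$ and every $g\in F$,
\[
\sum_v|f(\phi(g^\sigma v))-f(g\phi(v))|^2\le\frac{\eta^2n}{16r}.
\]
Each $g^\sigma$ is a permutation. So for such $\phi$, by Cauchy--Schwarz,
\begin{align*}
\sum_v\langle\zeta_v,f(\phi(v))\rangle
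&=\sum_v\sum_gp(g)\langle\zeta_{g^\sigma v},f(\phi(g^\sigma v))\rangle\\
&\le\sum_v\sup_{x\in X}\sum_gp(g)\langle\zeta_{g^\sigma v},f(gx)\rangle
+\frac{\eta\sqrt n}{4\sqrt r}\Bigl(\sum_v|\zeta_v|^2\Bigr)^{1/2}.
\end{align*}
The right side does not depend on $\phi$, and its last term has expectation at most $\eta n/4$. The $v$-th supremum has expectation $w(f,p)$ if $g\mapsto g^\sigma v$ is injective on $F$. In any case its expectation is at most $\sqrt r\|f\|_\infty$.

For $\sigma=\sigma_i$, injectivity fails at only $o(n_i)$ points. So for large $i$ the set $\mathrm{Map}(\sigma_i,F,\delta)$ is either empty or has $G_f\le\eta n_i$. By Lemma \ref{count}, its separation number at scale $\epsilon$ is at most $e^{\kappa n_i}$. Since $\epsilon$ and $\kappa$ were arbitrary, we are done.
\end{proof}

\subsection{Choosing a Gaussian coupling}

In this subsection and the next two, $\Gamma$ is any countably infinite group and $X$ does not have zero naive width. Fix a continuous $f:X\to\R^r$ with $|f|\le1$ and $w:=w(f)>0$.

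We use the minimax theorem in the following form. Let $(L_i)$ be continuous affine functions on a compact convex set. If every finite convex combination of them has maximum at least $c$, then there is a point at which all the $L_i$ are at least $c$. The case of an infinite family follows from the finite case by compactness.

Consider the laws of random pairs $(\mathbf x,\xi)$ in $X\times(\R^r)^\Gamma$ for which $\xi$ is a family of independent standard Gaussian vectors. These laws form a weakly compact convex set. The affine functions $\E\langle\xi_g,f(g\mathbf x)\rangle$ are continuous on it, by uniform integrability. Their $p$-average has maximum $w(f,p)\ge w$. We may therefore fix a pair $(\mathbf x,\xi)$ with
\begin{equation}\label{coupling}
\E\langle\xi_g,f(g\mathbf x)\rangle\ge w\qquad\text{for all }g\in\Gamma.
\end{equation}
No invariance of its law is claimed.

For $g,j\in\Gamma$, let $Q(g,j)$ be the squared Hilbert--Schmidt norm of the $r\times r$ matrix $\E[f(g\mathbf x)\xi_j^{\mathsf T}]$. Bessel's inequality and (\ref{coupling}) give
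\begin{equation}\label{Q}
\sum_jQ(g,j)\le1,\qquad Q(g,g)\ge q:=w^2/r .
\end{equation}
Define $\psi\in C(X^4)$ by $\psi(x_1,x_2,x_3,x_4)=\langle f(x_1),f(x_2)\rangle-\langle f(x_3),f(x_4)\rangle$.

\begin{lemma}\label{mehler}
There is a Borel map $\tau\mapsto\lambda_\tau$ from $[-1,1]^\Gamma$ to $\M(X^4)$ such that for all $g$ and $\tau$,
\[
\Bigl|\int\psi(gy)\,d\lambda_\tau(y)-\sum_jQ(g,j)\tau_j\Bigr|\le\|\tau\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
Let $\pi_\xi$ be the conditional law of $\mathbf x$ given $\xi$, and let $\xi'$ be an independent copy of $\xi$. Put
\[
\xi^\tau_j=\tau_j\xi_j+\sqrt{1-\tau_j^2}\,\xi_j',\qquad
\lambda'_\tau=\E[\pi_\xi\otimes\pi_{\xi^\tau}],\qquad
\lambda_\tau=\lambda'_\tau\otimes\lambda'_0 .
\]
This is Borel in $\tau$ by Fubini's theorem.

Fix $g$ and take the Hermite expansion $\E[f(g\mathbf x)\mid\xi]=\sum_mH_m$. Here $m$ ranges over the finitely supported functions $\Gamma\to\Z_{\ge0}$, and $H_m$ is the component of degree $m(j)$ in each $\xi_j$. We have $\sum_m\|H_m\|_2^2\le1$. Mehler's formula gives
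\[
\int\langle f(gx_1),f(gx_2)\rangle\,d\lambda'_\tau=\sum_m\|H_m\|_2^2\prod_j\tau_j^{m(j)}.
\]
The term $m=0$ is cancelled by the contribution of $\lambda_0'$. The terms of total degree one sum to $\sum_jQ(g,j)\tau_j$. The remaining terms contribute at most $\|\tau\|_\infty^2$ in absolute value.
\end{proof}

\subsection{Separating translates}\label{separate}

The off-diagonal entries of $Q$ may outweigh the diagonal ones. To suppress them we need a single measure which distinguishes all translates, up to a finite subgroup.

\begin{lemma}\label{sepa}
There are a finite normal subgroup $K$ of $\Gamma$, a measure $\nu\in\M(X)$ and $c>0$ such that $\int d(gx,hx)\,d\nu(x)\ge c$ whenever $Kg\ne Kh$.
\end{lemma}

\begin{proof}
All random group elements and random sets in this proof take finitely many values. Call $S\subseteq\Gamma$ \emph{negligible} if for every $\epsilon>0$ there is a random pair $(g,h)$, with $hg^{-1}\in S$ always, such that
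\[
\sup_{x\in X}\E\,d(gx,hx)<\epsilon .
\]
For negligible $S$ the same holds with any continuous pseudometric $d'$ in place of $d$. Indeed, for every $\epsilon>0$ we have $d'\le\epsilon+Cd$ for some $C$. If $S$ is not negligible, the minimax theorem gives $\nu_S\in\M(X)$ and $c_S>0$ with $\int d(gx,hx)\,d\nu_S\ge c_S$ whenever $hg^{-1}\in S$.

\medskip
\emph{Step 1: there is a finite $T$ such that $\Gamma\setminus T$ is not negligible.} Suppose otherwise. We claim that for all $m\ge0$ and $\epsilon>0$ there is a random set $B\subseteq\Gamma$ with
\[
|B|=2^m\qquad\text{and}\qquad\sup_x\E\diam f(Bx)<\epsilon.
\]
For $m=0$ this is trivial. Suppose $B$ works for $m$ and $\epsilon/3$. Let $U$ be the union of its possible values, and put $T=U^{-1}U$. Choose a random pair $(g,h)$, independent of $B$, with $hg^{-1}\notin T$ and
\[
\sup_x\E\max_{u\in U}|f(ugx)-f(uhx)|<\epsilon/3 .
\]
The sets $Bg$ and $Bh$ are disjoint. Their union works for $m+1$ and $\epsilon$, because
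\[
\diam f((Bg\cup Bh)x)\le\diam f(Bgx)+\diam f(Bhx)+\max_{u\in U}|f(ugx)-f(uhx)|.
\]
This proves the claim.

For a fixed value of $B$, average (\ref{coupling}) over $g\in B$. Replace each $f(g\mathbf x)$ by $f(g_0\mathbf x)$ for a single $g_0\in B$, and estimate the error by Cauchy--Schwarz. Since $\diam f(X)\le2$, we obtain
\[
w\le\E\Bigl|\frac1{|B|}\sum_{g\in B}\xi_g\Bigr|+\sqrt r\,\bigl(\E[(\diam f(B\mathbf x))^2]\bigr)^{1/2}
\le\sqrt{r2^{-m}}+\bigl(2r\,\E\diam f(B\mathbf x)\bigr)^{1/2}.
\]
Averaging over $B$, taken independent of $(\mathbf x,\xi)$, gives $w\le\sqrt{r2^{-m}}+\sqrt{2r\epsilon}$. This is false for large $m$ and small $\epsilon$.

\medskip
\emph{Step 2: $K=\{s:\{s\}\text{ is negligible}\}$ is a finite normal subgroup.} We have $e\in K\subseteq T$. Replacing $(g,h)$ by $(tg,th)$ and using $d'(x,y)=d(tx,ty)$, we see that $K$ is invariant under conjugation. Hence the centralizer $\Delta$ of $K$ has finite index. It remains to show that $K$ is closed under products.

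Let $s,s'\in K$ and $\epsilon>0$. Choose a random $g_0$ with
\[
\sup_x\E\,d(g_0x,sg_0x)<\epsilon/[\Gamma:\Delta].
\]
Condition on the most likely coset $\Delta t$ and put $g=g_0t^{-1}$. Then $g\in\Delta$ and $\sup_x\E\,d(gx,sgx)<\epsilon$. Let $d'(x,y)=\max_ud(sux,suy)$, where $u$ ranges over the values of $g$. Choose $g'$ independent of $g$ with $\sup_x\E\,d'(g'x,s'g'x)<\epsilon$. Since $g$ commutes with $s'$,
\[
d(gg'x,ss'gg'x)\le d(gg'x,sgg'x)+d'(g'x,s'g'x).
\]
The expectation of the right side is less than $2\epsilon$ for every $x$. Thus $ss'\in K$.

\medskip
The set $\Gamma\setminus K$ is the union of $\Gamma\setminus T$ and finitely many singletons, and none of these is negligible. Let $\nu$ be the average of the corresponding measures $\nu_S$.
\end{proof}

\subsection{Prescribing signs}

\begin{lemma}\label{signs}
There are $k\ge1$, a $K$-invariant function $\Phi\in C(X^k)$ and $c_1>0$ with the following property. For every $\omega:\Gamma\to\{-1,1\}$ which is constant on cosets of $K$, some $m_\omega\in\M(X^k)$ satisfies
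\[
\omega(g)\int\Phi(gy)\,dm_\omega(y)\ge c_1\qquad\text{for all }g\in\Gamma.
\]
\end{lemma}

\begin{proof}
Take a finite continuous partition of unity $(\theta_i)$ on $X$ whose supports have diameter less than $c/2$. Put $u^0(x)=(\sqrt{\theta_i(x)})_i$. This is a unit vector with nonnegative entries, and $\langle u^0(x),u^0(y)\rangle=0$ when $d(x,y)\ge c/2$. Since $d\le1$, Lemma \ref{sepa} shows that for $Kg\ne Kj$ we have $d(gx,jx)\ge c/2$ on a set of $\nu$-measure at least $c/2$.

Choose $l$ with $(1-c/2)^l\le q/4$. For $z\in X^l$ define the unit vector
\[
u(z)=u^0(z_1)\otimes\dots\otimes u^0(z_l)=(u_1(z),\dots,u_D(z)),
\]
and put $A(g,j)=\int\langle u(gz),u(jz)\rangle\,d\nu^{\otimes l}(z)$. Then
\begin{equation}\label{A}
0\le A(g,j)\le1,\qquad A(g,g)=1,\qquad A(g,j)\le q/4\ \text{ if }Kg\ne Kj.
\end{equation}

Let $k=l+4D$. On $X^k=X^l\times(X^4)^D$ define
\[
\Phi_0(z,y_1,\dots,y_D)=\sum_{i=1}^Du_i(z)\psi(y_i),\qquad\Phi=\sum_{s\in K}\Phi_0\circ s .
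\]
Put $\rho=q/(4\sqrt D)$. Given $\omega$, let $m_\omega$ be the following law. First choose $z$ according to $\nu^{\otimes l}$. Then choose the $y_i$ independently, with $y_i$ distributed as $\lambda_{\tau^i}$, where
\[
\tau^i_j=\rho\,\omega(j)\,u_i(jz).
\]
We have $\|\tau^i\|_\infty\le\rho$ and $\sum_iu_i\le\sqrt D$. So Lemma \ref{mehler} gives
\[
\Bigl|\int\Phi_0\circ g\,dm_\omega-\rho\sum_jQ(g,j)A(g,j)\omega(j)\Bigr|\le\rho^2\sqrt D=\frac{\rho q}4 .
\]
Multiply the sum over $j$ by $\omega(g)$, and use (\ref{Q}) and (\ref{A}). The terms with $j\in Kg$ become nonnegative, and the term $j=g$ is at least $q$. The other terms total at most $q/4$ in absolute value. Therefore
\[
\omega(g)\int\Phi_0\circ g\,dm_\omega\ge\frac{\rho q}2
\]
for every $g$. Summing over the coset $Kg$ proves the lemma with $c_1=\rho q/2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm2}]
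The two alternatives exclude each other by Proposition \ref{permanence} and Lemma \ref{cube}. Suppose (1) fails. Take $K$, $k$, $\Phi$ and $c_1$ as above, and define
\[
\Psi:\M(X^k)\to\R^{\Gamma/K},\qquad\Psi(m)(Kg)=\int\Phi(gy)\,dm(y).
\]
This map is continuous, affine and equivariant, so its image is compact and convex.

We claim that the image contains $[-c_1,c_1]^{\Gamma/K}$. If not, the Hahn--Banach theorem gives a finitely supported $a:\Gamma/K\to\R$ such that
\[
\max_m\sum_{C\in\Gamma/K}a(C)\Psi(m)(C)<c_1\sum_{C\in\Gamma/K}|a(C)|.
\]
This contradicts Lemma \ref{signs}, applied to any $\omega$ which agrees with the sign of $a$ on its support. Now apply in every coordinate a continuous function $\R\to[0,1]$ which maps $[-c_1,c_1]$ onto $[0,1]$. The result is a factor map $\pi:\M(X^k)\to[0,1]^{\Gamma/K}$.

For the last assertion, note that
\[
(x_1,\dots,x_k)\mapsto\frac1{2^k-1}\sum_{i=1}^k2^{i-1}\delta_{x_i}
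\]
is an equivariant embedding of $X^k$ in $\M(X)$, by uniqueness of binary expansions. So $\M(X^k)$ is a subsystem of $\M(\M(X))$. Extend the $K$-invariant function $m\mapsto\pi(m)(K)$ to a continuous function $\M(\M(X))\to[0,1]$, and average the extension over $K$. The translates of the resulting function define an equivariant map to $[0,1]^{\Gamma/K}$. This map extends $\pi$, so it is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Propositions \ref{permanence} and \ref{upper} show that (1) implies (2), and (2) clearly implies (3). If (1) fails, then by Theorem \ref{thm2} the system $\M(\M(X))$ factors onto $[0,1]^{\Gamma/K}$ for some finite normal subgroup $K$. This factor has infinite sofic entropy by Lemma \ref{cube}, so (3) fails.
\end{proof}

\end{document}
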